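# Exact near-critical asymptotics for the vertex-reinforced jump process on a regular tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the total time that the vertex-reinforced jump process on a rooted regular tree spends at the root, at weight $\beta_c+\varepsilon$. Poudevigne-Auboiron and Wildemann proved that $\log \mathbb E L$ is of order $\varepsilon^{-1/2}$. We prove that $\mathbb E L$ is asymptotic to a constant times $e^{\kappa/\sqrt\varepsilon}$, with $\kappa$ explicit and the constant expressed through a derivative martingale. Up to an exponentially small error, the corrections form a convergent series in $\sqrt\varepsilon$. We obtain the same precision for all positive moments of $L$, for the mean effective conductance, and for the order parameter of the $\mathbb H^{2|2}$-model. We also identify the limit laws of $L$ and of the conductance.

## 1. Introduction

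### 1.1 Setting and previous results

Fix $d\ge2$ and consider the rooted tree in which every vertex has $d$ children. The vertex-reinforced jump process (VRJP) with weight $\beta>0$ starts at the root. At time $t$ it jumps to a neighbour $\mathsf y$ at rate $\beta(1+L_t^{\mathsf y})$, where $L_t^{\mathsf y}$ is the time spent at $\mathsf y$ so far. Let $L$ be the total time spent at the root.

Give the edges independent copies of a variable $T$ with density
$$\rho_\beta(t)=\sqrt{\beta/2\pi}\;e^{-\beta(\cosh t-1)-t/2},$$
and let $T_{\mathsf y}$ be their sum along the path from the root to $\mathsf y$. Let $C$ be the effective conductance from the root to infinity when the edge $\mathsf{xy}$ has conductance $\beta e^{T_{\mathsf x}+T_{\mathsf y}}$. Put
$$k_\beta(t)=d\,e^{t/2}\rho_\beta(t),\qquad M_\beta(\zeta)=\int k_\beta(t)e^{\zeta t}\,\mathrm dt=d\sqrt{2\beta/\pi}\,e^{\beta}K_\zeta(\beta),$$
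where $K_\zeta$ is the modified Bessel function. Both $k_\beta$ and $M_\beta$ are even. Let $\beta_c$ be the unique solution of $M_{\beta_c}(0)=1$.

We use three known probabilistic facts.

**(F1)** Almost surely, $C=0$ if $\beta\le\beta_c$ and $C>0$ if $\beta>\beta_c$. This is the recurrence criterion of Basdevant and Singh [2], read through the representation of Sabot and Tarrès [3].

**(F2)** For $\beta>\beta_c$, $L$ has the law of $\sqrt{1+2Z/C}-1$, where $Z$ is an independent exponential variable of mean one [1, Lemma 3.10].

**(F3)** At $\beta=\beta_c$, the branching random walk $V_{\mathsf y}=-T_{\mathsf y}/2$ satisfies $\mathbb E\sum_{|\mathsf y|=1}e^{-V_{\mathsf y}}=1$ and $\mathbb E\sum_{|\mathsf y|=1}V_{\mathsf y}e^{-V_{\mathsf y}}=0$, and its steps have all exponential moments. Hence ([4], [5, Chapters 3 and 5]), almost surely,
$$\min_{|\mathsf y|=n}V_{\mathsf y}\to\infty,\qquad \sum_{|\mathsf y|=n}V_{\mathsf y}e^{-V_{\mathsf y}}\to D\in(0,\infty).$$

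Write $\beta=\beta_c+\varepsilon$. Poudevigne-Auboiron and Wildemann [1, Theorems 1.2 and 3.1] proved that for small $\varepsilon>0$,
$$e^{c_1/\sqrt\varepsilon}\le\mathbb E L\le e^{c_2/\sqrt\varepsilon},\qquad e^{-c_3/\sqrt\varepsilon}\le \mathbb E C\le e^{-c_4/\sqrt\varepsilon},\tag{1}$$
with unspecified positive constants. They also showed [1, Section 5.1] that $\mathbb E L$ equals the order parameter $\langle x_0^2\rangle^+_\beta$ of the $\mathbb H^{2|2}$-model. To my knowledge, (1) is the best rigorous result for $\beta\downarrow\beta_c$. Rapenne [6] obtained precise decay rates for a related martingale when $\beta\le\beta_c$.

A related problem is the survival probability of a branching process killed at a near-critical barrier. For branching random walks, its logarithmic asymptotics were found by Gantert, Hu and Shi [7] and by Bérard and Gouéré [8]. For branching Brownian motion, Berestycki, Berestycki and Schweinsberg [9] found an asymptotic equivalent.

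### 1.2 Results

Define
$$\sigma^2=M_{\beta_c}''(0),\qquad \alpha=\partial_\beta M_\beta(0)\big|_{\beta_c}=1+\frac1{2\beta_c}-\frac{K_1(\beta_c)}{K_0(\beta_c)},\qquad \kappa=\frac{\pi\sigma}{\sqrt{2\alpha}}.$$
Section 2 shows that $\alpha>0$ and that, for small $\varepsilon>0$, there is a unique $\lambda>0$ with $M_\beta(i\lambda)=1$. Set
$$\Lambda=e^{\pi/\lambda}.$$
Finally, define $B\in(0,\infty)$ by
$$\mathbb E[1-e^{-sD}]=s\log(eB/s)+o(s)\qquad(s\downarrow0).\tag{2}$$
Expansions of this type are known (see [10]); Lemma 5 proves (2) directly.

**Theorem.** Let $d\ge2$ and $\beta=\beta_c+\varepsilon$. The following hold as $\varepsilon\downarrow0$.

(i) For every $p>0$ there are $c>0$ and a function $H_p$, real-analytic in a neighbourhood of $0$, such that
$$\mathbb E[L^p]=\Lambda^{p}\big(H_p(\varepsilon)+O(\Lambda^{-c})\big),\qquad H_p(0)=\frac{\Gamma(2p+1)\,\mathbb E[D^{-2p}]}{(8B^2)^p}\in(0,\infty).$$

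(ii) There are $c>0$ and a function $\widetilde H$, real-analytic in a neighbourhood of $0$, such that
$$\mathbb E[C]=\Lambda^{-1/2}\big(\widetilde H(\varepsilon)+O(\Lambda^{-c})\big),\qquad \widetilde H(0)=\frac{\pi B}2.$$

(iii) In distribution,
$$\frac L\Lambda\longrightarrow\frac{Z^2}{8B^2D^2},\qquad \Lambda^2C\longrightarrow 2^7B^4D^4\,W.$$
Here $Z$ and $W$ are independent of $D$, $Z$ is exponential of mean one, and $\mathbb Ee^{-sW}=e^{-s^{1/4}}$.

By (3) below, $\Lambda e^{-\kappa/\sqrt\varepsilon}$ is a convergent power series in $\sqrt\varepsilon$ with constant term $1$. The case $p=1$ therefore gives the following sharp form of [1, Theorems 1.2 and 1.5].

**Corollary.** There are $c>0$ and a power series $\sum_{n\ge1}a_nt^n$ with positive radius of convergence such that
$$\mathbb E L=\langle x_0^2\rangle^+_{\beta_c+\varepsilon}=\frac{\mathbb E[D^{-2}]}{4B^2}\;e^{\kappa/\sqrt\varepsilon}\Big(1+\sum_{n\ge1}a_n\varepsilon^{n/2}+O(e^{-c/\sqrt\varepsilon})\Big).$$

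In particular, there is no power-law prefactor. The theorem also shows that the typical conductance is of the order of the fourth power of its mean.

### 1.3 Method

Heuristically, the distribution function of $\log L$ is a travelling front, whose tail must match half a period of an oscillating solution of the linearised equation. This picture comes from the physics literature: see Zirnbauer [11] and Gruzberg and Mirlin [12] for sigma models on trees, and Brunet and Derrida [13] and Derrida and Simon [14] for fronts with a cutoff or a wall.

Two ingredients turn it into a proof. First, adding an edge above the root acts on $1+L$ as one isotropic step in the hyperbolic plane. This gives an exact identity involving Legendre functions. Second, the critical front can be continued analytically to $\beta>\beta_c$, and the continuation approximates the true distribution function with exponentially small error. The exact identity then fixes the position of the front. The bounds (1) are not used.

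**Conventions.** We always take $\varepsilon>0$ small enough. The smallness threshold, the constants $c>0$, and the constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $d$ and on auxiliary exponents. They never depend on $\varepsilon$ or on a space variable. We write $k=k_{\beta_c}$, $M=M_{\beta_c}$ and
$$\Pi_\beta f(x)=\int\rho_\beta(t)f(x+t)\,\mathrm dt,\qquad \Pi=\Pi_{\beta_c},\qquad \mathcal Kh=k*h.$$
If $f=e^{x/2}h$, then $d\,\Pi_\beta f=e^{x/2}\,k_\beta*h$. Vertical contours are oriented upwards.

## 2. Preliminaries

### The zeros of $M_\beta-1$

The substitution $s=2\sqrt\beta\sinh(t/2)$ gives
$$M_\beta(0)=\frac d{\sqrt{2\pi}}\int e^{-s^2/2}\Big(1+\frac{s^2}{4\beta}\Big)^{-1/2}\mathrm ds,$$
so $\alpha>0$.

The functions $k_\beta(t)e^{\gamma t}$ are Schwartz, uniformly for bounded real $\gamma$ and for $\beta$ near $\beta_c$. Hence $M_\beta$ and its derivatives decay rapidly in vertical strips, uniformly in such $\beta$. Since $k$ is a probability density, $|M(i\mu)|<1$ for real $\mu\ne0$.

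We can therefore fix $\delta\in(0,1/8)$ such that the only zero of $M-1$ in $|\operatorname{Re}\zeta|\le\delta$ is the double zero at $0$. Put
$$\theta=\tfrac12-\delta\in(\tfrac38,\tfrac12).$$
For small $\varepsilon$, $|M_\beta-1|$ is bounded below on the boundary of this strip. By Rouché's theorem, $M_\beta-1$ has exactly two zeros inside it.

Now $M_\beta(\zeta)=1+\alpha\varepsilon+\sigma^2\zeta^2/2+\cdots$ is holomorphic in $(\varepsilon,\zeta^2)$. By the implicit function theorem, the two zeros are $\pm i\lambda$, where
$$\lambda^2=\frac{2\alpha}{\sigma^2}\,\varepsilon+O(\varepsilon^2)\quad\text{is real-analytic in }\varepsilon\text{ near }0.\tag{3}$$

### Legendre functions

We use the following classical facts about the Legendre functions $P_\nu(z)$ and $Q_\nu(z)$ for $z>1$; see [15, Chapter 14] and [16, §7.14].

**(L1)** $P_{\zeta-1/2}(z)$ is entire and even in $\zeta$, and has modulus at most $1$ when $|\operatorname{Re}\zeta|\le1/2$. For real $\zeta\in(0,1/2)$ it is positive, decreasing in $z$, and comparable to $z^{\zeta-1/2}$.

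**(L2)** The product formula holds:
$$\frac1{2\pi}\int_0^{2\pi}P_\nu\Big(zs+\sqrt{(z^2-1)(s^2-1)}\cos\phi\Big)\mathrm d\phi=P_\nu(z)P_\nu(s).$$

**(L3)** We have $\int_1^\infty e^{-\beta s}P_{\zeta-1/2}(s)\,\mathrm ds=\sqrt{2/(\pi\beta)}\,K_\zeta(\beta)$. In our notation, this formula and its Mehler–Fock inverse read
$$M_\beta(\zeta)=d\beta\int_1^\infty e^{-\beta(s-1)}P_{\zeta-1/2}(s)\,\mathrm ds,$$
$$d\beta\, e^{-\beta(z-1)}=\int_0^\infty\mu\tanh(\pi\mu)M_\beta(i\mu)P_{i\mu-1/2}(z)\,\mathrm d\mu.$$

**(L4)** For $|\operatorname{Re}\zeta|<1/2$,
$$Q_{\zeta-1/2}(z)=\int_0^\infty\big(z+\sqrt{z^2-1}\cosh t\big)^{-\zeta-1/2}\mathrm dt,$$
$$Q_{\zeta-1/2}-Q_{-\zeta-1/2}=-\pi\tan(\pi\zeta)P_{\zeta-1/2}.$$

For $x\in\mathbb R$, set
$$\Phi_\zeta(x)=P_{\zeta-1/2}\big(\sqrt{1+e^{2x}}\big),\qquad \Psi_\zeta(x)=Q_{\zeta-1/2}\big(\sqrt{1+e^{2x}}\big).$$

## 3. The recursion and an exact identity

Let $A=e^T$ be independent of $C$, and define $\Xi$ by
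$$\frac1\Xi=\frac1{\beta A}+\frac1{A^2C}.$$
By the series and parallel laws, $C$ is distributed as a sum of $d$ independent copies of $\Xi$.

Let $\mathbf n,\mathbf n'$ be standard Gaussian vectors in $\mathbb R^2$, independent of each other and of $(A,C)$. Put
$$\xi=\frac{\mathbf n}{\sqrt C},\qquad \xi'=\frac\xi A+\frac{\mathbf n'}{\sqrt{\beta A}},$$
$$X=\log|\xi|,\qquad Y=\sqrt{1+|\xi|^2},\qquad Y'=\sqrt{1+|\xi'|^2}.$$
By (F2) we may take $L=Y-1$. Given $(A,C)$, the vector $\xi'$ is centred Gaussian with covariance $\Xi^{-1}\mathrm{Id}$. So $X$ and $\log|\xi'|$ have distribution functions
$$u(x)=1-\mathbb E\exp(-Ce^{2x}/2),\qquad v(x)=1-\mathbb E\exp(-\Xi e^{2x}/2).$$
Let $G(s)=1-(1-s)^d$ and $N(s)=ds-G(s)$. Then $u=G(v)$. We define
$$g=dv-u=N(v).$$
The polynomial $N$ is increasing on $[0,1]$ and has a double zero at $0$. Since $v\le u$,
$$g'\ge0,\qquad 0\le g\lesssim u^2.\tag{4}$$

**Lemma 1.** For all $x\in\mathbb R$:

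(a) $0<u'(x)\le2u(x)$;

(b) $0\le\Pi_\beta u(x)-v(x)\lesssim\min(1,e^{-x})\,u(x)$;

(c) $u(x)\lesssim e^{2x}u(0)$.

*Proof.* Part (a) follows from $se^{-s}\le1-e^{-s}$. It implies $u(x+t)\le e^{2|t|}u(x)$, so $\Pi_\beta u\lesssim u$. It also implies $u(x+\log r)\ge r^2u(x)$ for $0<r\le1$.

For (b), the bound $\Xi\le A^2C$ gives $v\le\Pi_\beta u$. Put $R=e^{-x}|\mathbf n'|/\sqrt{\beta A}$. By the triangle inequality,
$$v(x)\ge\mathbb P\big(|\xi|\le Ae^x(1-R)\big)\ge\mathbb E\big[(1-R)_+^2\,u(x+T)\big]\ge\Pi_\beta u(x)-2\,\mathbb E[R\,u(x+T)].$$
The last expectation is $O(e^{-x}u(x))$. Together with $\Pi_\beta u\lesssim u$, this proves (b).

For (c), note that $\Xi\le\min(\beta A,A^2C)\le(\beta A+A^2)\min(C,1)$. Thus $\mathbb EC=d\,\mathbb E\Xi\lesssim\mathbb E\min(C,1)\lesssim u(0)$. Finally, $u(x)\le e^{2x}\,\mathbb EC/2$. ∎

The next lemma rests on the Gaussian mixture formula for the hyperboloid distribution (compare [17]). The same formula underlies horospherical coordinates.

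**Lemma 2.** Let $S-1$ be exponential of rate $\beta$ and let $\phi$ be uniform on $[0,2\pi]$, with $S,\phi,Y$ independent. Then
$$Y'\overset{\rm law}=YS+\sqrt{(Y^2-1)(S^2-1)}\cos\phi.\tag{5}$$
Moreover, for $|\operatorname{Re}\zeta|\le1/2$,
$$\big(M_\beta(\zeta)-1\big)\,\mathbb E\Phi_\zeta(X)=\int\Phi_\zeta(x)g'(x)\,\mathrm dx,\tag{6}$$
and
$$\mathbb EC=d\beta\,\mathbb Ee^{-\beta(Y-1)}.\tag{7}$$

*Proof.* The density of $A$ is $\sqrt{\beta/2\pi}\,a^{-3/2}e^{-\beta(a+1/a-2)/2}$. Let $\eta\in\mathbb R^2$ and $z=\sqrt{1+|\eta|^2}$. Given $\xi$, the density of $\xi'$ at $\eta$ is
$$\Big(\frac\beta{2\pi}\Big)^{3/2}e^{\beta(1+\xi\cdot\eta)}\int_0^\infty a^{-1/2}e^{-\frac\beta2(az^2+Y^2/a)}\,\mathrm da=\frac{\beta}{2\pi z}\,e^{-\beta(Yz-\xi\cdot\eta-1)}.\tag{8}$$
Here we used $\int_0^\infty a^{-1/2}e^{-ra-s/a}\,\mathrm da=\sqrt{\pi/r}\,e^{-2\sqrt{rs}}$.

View $(Y,\xi)$ and $(z,\eta)$ as points of the hyperboloid model of the hyperbolic plane. Then $s=Yz-\xi\cdot\eta$ is the hyperbolic cosine of their distance, and $\mathrm d\eta/z$ is the area measure. In polar coordinates centred at $(Y,\xi)$, the area measure is $\mathrm ds\,\mathrm d\phi$. So (8) says that these coordinates have the law of $(S,\phi)$, and (5) is the hyperbolic law of cosines.

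By (5), (L2) and (L3),
$$d\,\mathbb EP_{\zeta-1/2}(Y')=M_\beta(\zeta)\,\mathbb EP_{\zeta-1/2}(Y).$$
Subtracting $\mathbb EP_{\zeta-1/2}(Y)$ gives (6).

Finally, compute the continuous density of $\xi'$ at the origin in two ways. It equals $\mathbb E\Xi/(2\pi)$, and by (8) it equals $\beta\,\mathbb Ee^{-\beta(Y-1)}/(2\pi)$. This gives (7). ∎

## 4. A priori estimates

Let $\ell$ be the median of $X$, so that $u(\ell)=1/2$. Put $U(x)=u(\ell+x)$.

**Lemma 3.**

(a) $\ell\to\infty$ as $\varepsilon\downarrow0$. Every sequence $\varepsilon_n\downarrow0$ has a subsequence along which $U$ converges locally uniformly. Each limit $w$ is a distribution function with $w=G(\Pi w)$ and $w(0)=1/2$.

(b) For every $\gamma\in(0,1/2)$ and $r>0$, we have $U(x)\lesssim e^{\gamma x}$ and $1-U(x)\lesssim e^{-rx}$ on $\mathbb R$.

(c) $\lambda\ell<5\pi/3$.

*Proof.* (a) Let $C_n\ge C$ be the conductance from the root to generation $n$. It depends on finitely many increments, so $\mathbb E_\beta\min(C_n,1)$ is continuous in $\beta$. By (F1), $\mathbb E_{\beta_c}\min(C_n,1)\to0$ as $n\to\infty$. Hence $C\to0$ in probability as $\varepsilon\downarrow0$, and $\ell\to\infty$.

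The functions $U$ are increasing and $2$-Lipschitz, which gives subsequential convergence. By Lemma 1(b), any limit satisfies $w=G(\Pi w)$. The values $w(\pm\infty)$ are fixed points of $G$ in $[0,1]$, so they belong to $\{0,1\}$. Since $w(0)=1/2$, the limit is a distribution function. In particular, $X-\ell$ is tight as $\varepsilon\downarrow0$.

(b) *Left tail.* Put $\zeta=1/2-\gamma$. Since $M(\zeta)>1$, there is $m>0$ with $M_\beta(\zeta)-1\ge2m$. By tightness and (4), there is a constant $R$ such that $g\le mu$ on $(-\infty,\ell-R]$.

Integration by parts gives $\mathbb E\Phi_\zeta(X)=\int(-\Phi_\zeta')u$, and $-\Phi'_\zeta\ge0$ by (L1). So (6) yields
$$2m\,\mathbb E\Phi_\zeta(X)\le\int(-\Phi_\zeta')\,g\le m\,\mathbb E\Phi_\zeta(X)+d\,\Phi_\zeta(\ell-R).$$
Therefore
$$u(x)\Phi_\zeta(x)\le\mathbb E\Phi_\zeta(X)\lesssim e^{-\gamma\ell}.$$
This gives $u(x)\lesssim e^{\gamma(x-\ell)}$ for $x\ge0$. Lemma 1(c) extends the bound to $x<0$.

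*Right tail.* Let $F(y)=\mathbb P(Y>y)$. By (5),
$$F(y)=\mathbb P(Y'>y)^d\le\mathbb P(2SY>y)^2.$$
The moment $\mu=\mathbb E(2S)^r$ is bounded as $\varepsilon\downarrow0$. By tightness, there is a constant $R$ such that $y_0=Re^\ell$ satisfies $\mathbb P(2SY>y_0)\le1/(2\mu)$. Let
$$m_n=\sup_{0<y\le n}(y/y_0)^rF(y)<\infty.$$
For $y_0\le y\le n$,
$$F(y)\le\frac1{2\mu}\,\mathbb EF\Big(\frac y{2S}\Big)\le\frac{m_n}2\Big(\frac{y_0}y\Big)^r.$$
Hence $m_n\le\max(1,m_n/2)$, so $m_n\le1$ for all $n$. It follows that $1-U(x)\le F(e^{\ell+x})\le R^re^{-rx}$.

(c) Suppose that $\lambda\ell\ge5\pi/3$ along a sequence $\varepsilon\downarrow0$. Put $\mu=3\lambda/4$ and
$$I=\{x:|x-\ell/2|\le\pi/(2\mu)\}\subset[\ell/10,9\ell/10].$$
On $I$, Lemma 1(b), (4) and part (b) give
$$d\,\Pi_\beta u-u=d(\Pi_\beta u-v)+g\lesssim e^{-c\ell}u.$$
So the positive function $h=e^{-x/2}u$ satisfies $k_\beta*h\le(1+o(\lambda^2))h$ on $I$.

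Let $\chi(x)=\cos(\mu(x-\ell/2))\mathbf 1_I(x)$. Convolution with $k_\beta$ multiplies the untruncated cosine by $M_\beta(i\mu)$. For $x\in I$, each component of $\mathbb R\setminus I$ contributes a nonpositive amount to that convolution. Indeed, $k_\beta(x-y)$ decreases as $y$ moves away from $I$, while the lobes of the cosine alternate in sign, starting with a negative one. Hence
$$k_\beta*\chi\ge M_\beta(i\mu)\chi\quad\text{on }I.$$

Take the largest $t>0$ with $t\chi\le h$. At a point of $I$ where equality holds, the two convolution inequalities give $M_\beta(i\mu)\le1+o(\lambda^2)$. This contradicts
$$M_\beta(i\mu)-1=M_\beta(i\mu)-M_\beta(i\lambda)\sim\frac{\sigma^2}2(\lambda^2-\mu^2)=\frac{7\sigma^2}{32}\lambda^2.\qquad∎$$

## 5. The critical front

For $\gamma\in\mathbb R$, let $\mathcal E_\gamma$ be the space of continuous functions $h:\mathbb R\to\mathbb C$ with $\sup_x e^{-\gamma x}|h(x)|<\infty$.

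**Lemma 4.**

(a) The operator $1-\mathcal K$ is invertible on $\mathcal E_{-\delta}$. If $h\in\mathcal E_{-\delta}$ and $f=(\mathcal K-1)h$ satisfies $f(x)=O(e^{-\delta|x|})$, then
$$h(x)=\frac2{\sigma^2}\int(y-x)f(y)\,\mathrm dy+O(e^{\delta x}).$$

(b) Let $b:\mathbb R\to[0,1)$ be continuous. The only bounded continuous solution of $h=b\,\mathcal Kh$ is $h=0$.

*Proof.* (a) Define
$$r_\pm(x)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\pm\delta}\frac{M(\zeta)}{1-M(\zeta)}\,e^{\zeta x}\,\mathrm d\zeta.$$
By the choice of $\delta$, the quotient is a Schwartz function on each line. Thus $e^{\mp\delta x}r_\pm(x)$ is Schwartz, and Fourier inversion gives $r_\pm-k*r_\pm=k$. It follows that $R_\pm f=f+r_\pm*f$ is a bounded two-sided inverse of $1-\mathcal K$ on $\mathcal E_{\pm\delta}$.

The only pole between the two lines is at $0$, where $M/(1-M)=-2/(\sigma^2\zeta^2)+O(1)$. Hence $r_+(x)-r_-(x)=-2x/\sigma^2$. Since $f\in\mathcal E_\delta\cap\mathcal E_{-\delta}$,
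$$h(x)=-R_-f(x)=\frac2{\sigma^2}\int(y-x)f(y)\,\mathrm dy-R_+f(x),$$
and $R_+f\in\mathcal E_\delta$.

(b) Let $(\Sigma_n)$ be the random walk with step density $k$, started at $x$. Iteration gives
$$h(x)=\mathbb E[b(\Sigma_0)\cdots b(\Sigma_{n-1})h(\Sigma_n)].$$
The steps are centred and have a positive density, so the walk visits $[0,1]$ infinitely often. As $\max_{[0,1]}b<1$, the expectation tends to $0$. ∎

The next lemma identifies the limit of $U$. Its last step is the standard multiplicative martingale argument for fixed points of the smoothing transform [18, 19].

**Lemma 5.** As $\varepsilon\downarrow0$, $U$ converges locally uniformly to
$$w(x)=1-\mathbb E\exp(-2aDe^{x/2}),\tag{9}$$
where $a>0$ is determined by $w(0)=1/2$. Moreover,
$$a=\frac2{\sigma^2}\int e^{-y/2}N(\Pi w(y))\,\mathrm dy,\tag{10}$$
and (2) holds with
$$B=2a\,e^{\bar x/2-1},\qquad\text{where}\quad \bar x=\frac{\int ye^{-y/2}N(\Pi w(y))\,\mathrm dy}{\int e^{-y/2}N(\Pi w(y))\,\mathrm dy}.\tag{11}$$

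*Proof.* Let $w$ be a subsequential limit. It inherits the bounds of Lemma 3(b), so $h=e^{-x/2}w\in\mathcal E_{-\delta}$. Also,
$$0\le(\mathcal K-1)h=e^{-x/2}N(\Pi w)\lesssim e^{-x/2}\min(1,e^{2\theta x})\le e^{-\delta|x|}.$$
Define $a>0$ and $\bar x$ by the integrals in (10) and (11). Lemma 4(a) gives
$$w(x)=a\,e^{x/2}\big(\bar x-x+O(e^{\delta x})\big).\tag{12}$$

Iterating the equation $1-w=(\Pi(1-w))^d$ gives
$$1-w(x)=\mathbb E_{\beta_c}\prod_{|\mathsf y|=n}\big(1-w(x-2V_{\mathsf y})\big).$$
Fix $x$. By (F3) and (12), almost surely and uniformly over $|\mathsf y|=n$,
$$-\log\big(1-w(x-2V_{\mathsf y})\big)=(1+o(1))\,2ae^{x/2}V_{\mathsf y}e^{-V_{\mathsf y}}\qquad(n\to\infty).$$
Dominated convergence now yields (9). The condition $w(0)=1/2$ determines $a$, so the subsequential limit is unique. Substituting $s=2ae^{x/2}$ in (12) gives (2) with the stated $B$. ∎

From (9) we also obtain $0<w<1$, $0<w'\le w/2$ and $w'(x)\le 1-w(x-2\log2)$.

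## 6. Analytic continuation of the front

Fix $q\ge1$. Let $\mathcal X$ be the Banach space of continuous functions $f:\mathbb R\to\mathbb C$ with finite norm
$$\|f\|=\sup_x\frac{|f(x)|}{\min(e^{\theta x},e^{-qx})}.$$
It is a Banach algebra, and translation by $t$ has norm at most $e^{q|t|}$. The bounds just noted show that $w'\in\mathcal X$.

**Lemma 6.** The operator
$$\mathcal Af=\big(f-G'(\Pi w)\,\Pi f,\ f(0)\big)$$
is an isomorphism from $\mathcal X$ onto $\mathcal X\times\mathbb C$.

*Proof.* The operator is bounded, so it suffices to prove that it is bijective. Write $\mathcal A_1$ for its first component.

Put $b=(1-\Pi w)^{d-1}$. This function is continuous and decreasing, with values in $(0,1)$. It satisfies
$$1-b\lesssim\min(1,e^{\theta x}),\qquad b\lesssim e^{-rx}\quad\text{for every }r>0.$$
If $f=e^{x/2}h$, then $\mathcal A_1f=e^{x/2}(h-b\mathcal Kh)$, and $f\in\mathcal X$ implies $h\in\mathcal E_{-\delta}$. Since $\theta\ge2\delta$,
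$$(1-b)\mathcal Kh=O(e^{-\delta|x|})\qquad\text{for every }h\in\mathcal E_{-\delta}.\tag{13}$$

*The kernel of $\mathcal A_1$.* If $\mathcal A_1f=0$, then $(\mathcal K-1)h=(1-b)\mathcal Kh$. By (13) and Lemma 4(a), $h(x)=c_fx+O(1)$ on $(-\infty,0]$ for some number $c_f$. Also, $h$ is bounded on $[0,\infty)$.

If $c_f=0$, then $h=0$ by Lemma 4(b). Since $c_f$ is linear in $f$, the kernel has dimension at most one. Differentiating $w=G(\Pi w)$ shows that it contains $w'$. So the kernel is spanned by $w'$.

*Surjectivity of $\mathcal A_1$.* Let $\varphi\in\mathcal X$. Set
$$h_1=(1-\mathcal K)^{-1}(e^{-x/2}\varphi)\in\mathcal E_{-\delta},\qquad \varphi_1=-(1-b)\mathcal Kh_1.$$
Then $(1-b\mathcal K)h_1=e^{-x/2}\varphi-\varphi_1$. By (13), $\varphi_1=O(\chi)$, where $\chi(x)=\min(1,e^{\delta x})$.

For a constant $n\ge2$, let $\psi=n-\chi$. Then
$$(1-b\mathcal K)\psi=(\mathcal K-1)\chi+(1-b)\mathcal K\psi.$$
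As $x\to-\infty$, we have $(\mathcal K-1)\chi/\chi\to M(\delta)-1>0$. So the right side is at least $c\chi$ on a half-line $(-\infty,x_0]$ that does not depend on $n$. On $[x_0,\infty)$ it is at least $-1+(1-b(x_0))(n-1)$. Choosing $n$ large, we obtain $(1-b\mathcal K)\psi\ge c\chi$ on $\mathbb R$.

Telescoping gives $\sum_{j\ge0}(b\mathcal K)^j\chi\le n/c$. Hence $h_2=\sum_{j\ge0}(b\mathcal K)^j\varphi_1$ is bounded and satisfies $h_2=\varphi_1+b\mathcal Kh_2$. This equation also shows that $h_2$ is continuous.

Put $h=h_1+h_2$ and $f=e^{x/2}h$. Then $h=O(1+e^{-\delta x})$ and
$$f=\varphi+e^{x/2}b\,\mathcal Kh.$$
The bound on $h$ gives $f=O(e^{\theta x})$ for $x\le0$. The equation and the decay of $b$ give $f=O(e^{-qx})$ for $x\ge0$. So $f\in\mathcal X$ and $\mathcal A_1f=\varphi$.

Since $w'(0)>0$, exactly one solution of $\mathcal A_1f=\varphi$ has any prescribed value at $0$. ∎

**Proposition 7.** There is a holomorphic map $\beta\mapsto f_\beta\in\mathcal X$ on a complex neighbourhood of $\beta_c$, with $f_{\beta_c}=0$ and $f_\beta$ real for real $\beta$, that has the following property. Put
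$$w_\beta=w+f_\beta,\qquad g_\beta=N(\Pi_\beta w_\beta).$$
Then $|g_\beta(y)|\lesssim\min(1,e^{2\theta y})$ throughout the neighbourhood. For $\beta=\beta_c+\varepsilon$,
$$\|U-w_\beta\|\lesssim e^{-\delta\ell/2},\qquad |g(\ell+y)-g_\beta(y)|\lesssim e^{-\delta\ell/2}\min(1,e^{2\theta y}).\tag{14}$$

We do not claim that $w_\beta$ is positive or monotone.

*Proof.* Define
$$\mathcal F(\beta,f)=\big(w+f-G(\Pi_\beta(w+f)),\ f(0)\big).$$
The map $\beta\mapsto\rho_\beta$ is holomorphic near $\beta_c$ with values in $L^1(e^{q|t|}\mathrm dt)$, and $\int\rho_\beta=1$ by analytic continuation. Thus $\Pi_\beta(w+f)=\Pi w+j$, where
$$j=\int(\rho_\beta-\rho_{\beta_c})(t)\,\big(w(\cdot+t)-w\big)\,\mathrm dt+\Pi_\beta f.$$
Since $\|w(\cdot+t)-w\|\lesssim e^{q|t|}$, the function $j$ belongs to $\mathcal X$ and is holomorphic in $(\beta,f)$. The first component of $\mathcal F$ equals
$$f-\sum_{m=1}^d\frac{G^{(m)}(\Pi w)}{m!}\,j^m.$$
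So $\mathcal F$ is holomorphic with values in $\mathcal X\times\mathbb C$. It vanishes at $(\beta_c,0)$, where its derivative in $f$ is $\mathcal A$.

By Lemma 6 and the holomorphic implicit function theorem, $\mathcal F(\beta,f_\beta)=0$ has a locally unique holomorphic solution. Uniqueness shows that it is real for real $\beta$.

For $\beta$ near $\beta_c$ and $f$ in a small ball around $0$, the derivative in $f$ differs from $\mathcal A$ by at most $1/(2\|\mathcal A^{-1}\|)$. For such $\beta$ and $f$,
$$\|f-f_\beta\|\le2\|\mathcal A^{-1}\|\,\|\mathcal F(\beta,f)\|.\tag{15}$$

Lemma 5, combined with Lemma 3(b) for $\gamma=\theta+\delta/2$ and $r=q+1$, gives $\|U-w\|\to0$. So (15) applies to $f=U-w$. For this choice,
$$\mathcal F(\beta,U-w)=\Big(\big(G(v)-G(\Pi_\beta u)\big)(\ell+\cdot),\ 0\Big).$$
Use Lemma 1(b), the bound $U(y)\lesssim\min(1,e^{(\theta+\delta/2)y})$, and the inequality $\min(1,e^{-\ell-y})\le e^{-\delta(\ell+y)/2}$. They give
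$$0\le(\Pi_\beta u-v)(\ell+y)\lesssim e^{-\delta\ell/2}\min(1,e^{\theta y}).\tag{16}$$
Moreover,
$$0\le G(\Pi_\beta u)-G(v)\le d(1-v)(\Pi_\beta u-v),$$
and $1-v(\ell+y)=(1-U(y))^{1/d}\lesssim\min(1,e^{-qy})$ by Lemma 3(b). Hence $\|\mathcal F(\beta,U-w)\|\lesssim e^{-\delta\ell/2}$. This proves the first bound in (14).

That bound and (16) imply
$$|v(\ell+y)-\Pi_\beta w_\beta(y)|\lesssim e^{-\delta\ell/2}\min(1,e^{\theta y}).$$
Both $v(\ell+y)$ and $\Pi_\beta w_\beta(y)$ are $O(\min(1,e^{\theta y}))$, the latter also for complex $\beta$. Since $N$ has a double zero at $0$, the remaining bounds follow. ∎

## 7. The position of the front

Let $3/8\le\operatorname{Re}s\le3/4$. Since $2\theta>3/4$, integration by parts and (14) give
$$\int e^{-sx}g'(x)\,\mathrm dx=s\,e^{-s\ell}\Big(\int e^{-sy}g_\beta(y)\,\mathrm dy+O(e^{-c\ell})\Big).\tag{17}$$
The integral on the right is bounded uniformly in $s$ and $\varepsilon$.

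For $|\operatorname{Re}\zeta|\le1/8$, define
$$\Theta(\zeta)=\int\Psi_\zeta(x)g'(x)\,\mathrm dx.$$
By (L4),
$$\Psi_\zeta(x)=e^{-(\zeta+1/2)x}\int_0^\infty\big(\sqrt{1+e^{-2x}}+\cosh t\big)^{-\zeta-1/2}\mathrm dt.\tag{18}$$
The last integral is bounded uniformly in $x$ and in the strip. Since $g'\ge0$, (17) shows that $\Theta$ is holomorphic in the strip and that
$$|\Theta(\zeta)|\lesssim e^{-(\operatorname{Re}\zeta+1/2)\ell}.\tag{19}$$
By (L4), the exact identity (6) becomes
$$-\pi\tan(\pi\zeta)\,\big(M_\beta(\zeta)-1\big)\,\mathbb E\Phi_\zeta(X)=\Theta(\zeta)-\Theta(-\zeta).\tag{20}$$
In particular,
$$\Theta(i\lambda)=\Theta(-i\lambda).\tag{21}$$
This equation determines $\ell$.

**Proposition 8.** There is a function $\tau$, real-analytic near $0$, such that
$$\ell=\frac\pi\lambda+\tau(\varepsilon)+O(\Lambda^{-c}),\qquad e^{\tau(0)}=\frac{a^2}{2B^2}.$$

*Proof.* Put
$$J(\zeta)=\int_0^\infty(1+\cosh t)^{-\zeta-1/2}\,\mathrm dt=\frac{\sqrt\pi\,\Gamma(\zeta+1/2)}{2^{\zeta+1/2}\,\Gamma(\zeta+1)}.$$
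For $|\zeta|\le1/8$, the integral in (18) equals $J(\zeta)+O(\min(1,e^{-2x}))$. Hence, uniformly for such $\zeta$ and all $x\in\mathbb R$,
$$\Psi_\zeta(x)=J(\zeta)e^{-(\zeta+1/2)x}+O(e^{-3x/4}).$$
Integrate against $g'\ge0$, and apply (17) with $s=\zeta+1/2$ and with $s=3/4$. We obtain
$$\widetilde\Theta(\zeta):=e^{(\zeta+1/2)\ell}\,\Theta(\zeta)=\Omega_\beta(\zeta)+O(e^{-c\ell})\qquad(|\zeta|\le1/8),\tag{22}$$
where
$$\Omega_\beta(\zeta)=\frac{\sqrt\pi\,\Gamma(\zeta+3/2)}{2^{\zeta+1/2}\,\Gamma(\zeta+1)}\int e^{-(\zeta+1/2)y}g_\beta(y)\,\mathrm dy.$$

By Proposition 7, $\Omega$ is jointly holomorphic near $(\beta_c,0)$. Using (10), (11) and $(\Gamma'/\Gamma)(3/2)-(\Gamma'/\Gamma)(1)=2-2\log2$, we find
$$\Omega_{\beta_c}(0)=\frac{\pi a\sigma^2}{4\sqrt2}>0,\qquad \frac{\Omega_{\beta_c}'(0)}{\Omega_{\beta_c}(0)}=2-\log8-\bar x.\tag{23}$$

Fix a small disc $|\zeta|\le r_0$ on which $\operatorname{Re}\Omega_\beta$ is bounded below by a positive constant for all $\beta$ near $\beta_c$. With principal logarithms, put
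$$\tau_\beta(\zeta)=\frac{\log\Omega_\beta(\zeta)-\log\Omega_\beta(-\zeta)}{2\zeta}.$$
This function is jointly holomorphic and even in $\zeta$. By (3),
$$\tau(\varepsilon):=\tau_{\beta_c+\varepsilon}(i\lambda)$$
extends to a real-analytic function near $0$. By (23) and (11),
$$e^{\tau(0)}=\frac{e^{2-\bar x}}8=\frac{a^2}{2B^2}.$$

Define $\widetilde\tau(\zeta)$ in the same way as $\tau_\beta(\zeta)$, with $\widetilde\Theta$ in place of $\Omega_\beta$. By (22), $\widetilde\tau-\tau_\beta=O(e^{-c\ell})$ on $|\zeta|=r_0$. The maximum principle extends this bound to the whole disc.

Equation (21) says that
$$e^{2i\lambda\ell}=\frac{\widetilde\Theta(i\lambda)}{\widetilde\Theta(-i\lambda)}=e^{2i\lambda\widetilde\tau(i\lambda)}.$$
Therefore, for some integer $n=n(\varepsilon)$,
$$\ell=\frac{n\pi}\lambda+\tau(\varepsilon)+O(e^{-c\ell}).$$
Since $\ell\to\infty$, we have $n\ge1$. Lemma 3(c) gives $n\le1$. So $n=1$, and then $e^{\ell}$ is comparable to $\Lambda$. ∎

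## 8. Proof of the theorem

### Moments of $L$

Take $q=p+1$ in Section 6. By (14),
$$\mathbb Ee^{p(X-\ell)}=\int pe^{px}(1-U(x))\,\mathrm dx=m_p(\beta)+O(e^{-c\ell}),$$
where
$$m_p(\beta)=\int pe^{px}(1-w_\beta(x))\,\mathrm dx.$$
The number $m_p(\beta_c)$ is finite by Lemma 3(b). The functional $f\mapsto\int e^{px}f(x)\,\mathrm dx$ is bounded on $\mathcal X$, so $m_p$ is holomorphic near $\beta_c$.

By (9), $w$ is the distribution function of $2\log(Z/(2aD))$. Thus
$$m_p(\beta_c)=\Gamma(2p+1)\,(2a)^{-2p}\,\mathbb E[D^{-2p}].$$

Next, $0\le e^X-L\le1$. Subadditivity for $p\le1$, and Minkowski's inequality for $p\ge1$, give
$$\mathbb E[L^p]=\mathbb E[e^{pX}]\,\big(1+O(e^{-\min(p,1)\ell})\big).$$
Proposition 8 now proves (i), with
$$H_p(\varepsilon)=e^{p\tau(\varepsilon)}m_p(\beta_c+\varepsilon).$$
The factors of $a$ cancel in $H_p(0)$, leaving the stated value.

### Limit laws

By Lemma 5, $e^{X-\ell}$ converges in law to $Z^2/(4a^2D^2)$. By Proposition 8, $e^\ell/\Lambda\to a^2/(2B^2)$. So both $e^X/\Lambda$ and $L/\Lambda$ converge in law to $Z^2/(8B^2D^2)$.

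For $s>0$, the formula for $u$ then gives
$$\mathbb Ee^{-s\Lambda^2C}=\mathbb P\big(e^X>\Lambda\sqrt{2s}\big)\longrightarrow\mathbb E\exp\big(-2^{7/4}BD\,s^{1/4}\big).$$
The limit is the Laplace transform of $2^7B^4D^4W$. This proves (iii).

### The mean conductance

By (7), (L3) and Fubini's theorem,
$$\mathbb EC=-\frac1{2i}\int_{\operatorname{Re}\zeta=0}\zeta\tan(\pi\zeta)\,M_\beta(\zeta)\,\mathbb E\Phi_\zeta(X)\,\mathrm d\zeta.$$
By (L1), the integrand is holomorphic and rapidly decaying in $|\operatorname{Re}\zeta|\le\delta$. Move the contour to $\operatorname{Re}\zeta=\delta$ and insert (20). In the term containing $\Theta(-\zeta)$, substitute $\zeta\mapsto-\zeta$. This gives
$$\mathbb EC=\frac1{2\pi i}\Big(\int_{\operatorname{Re}\zeta=\delta}+\int_{\operatorname{Re}\zeta=-\delta}\Big)\frac{\zeta M_\beta(\zeta)\Theta(\zeta)}{M_\beta(\zeta)-1}\,\mathrm d\zeta.$$

Now move the second contour to $\operatorname{Re}\zeta=\delta$. It crosses only the simple poles $\pm i\lambda$, whose residues are equal by (21). On $\operatorname{Re}\zeta=\delta$, the denominator is bounded away from zero and (19) applies. Hence
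$$\mathbb EC=-\frac{2i\lambda}{M_\beta'(i\lambda)}\,\Theta(i\lambda)+O\big(e^{-(1/2+\delta)\ell}\big).$$

By (22) and Proposition 8,
$$\Theta(i\lambda)=-\Lambda^{-1/2}e^{-\tau(\varepsilon)/2}\Big(e^{-i\lambda\tau(\varepsilon)}\Omega_\beta(i\lambda)+O(\Lambda^{-c})\Big).$$
The definition of $\tau$ gives
$$e^{-i\lambda\tau(\varepsilon)}\Omega_\beta(i\lambda)=\sqrt{\Omega_\beta(i\lambda)\Omega_\beta(-i\lambda)}.$$
So the expansion in (ii) holds with
$$\widetilde H(\varepsilon)=\frac{2i\lambda}{M_\beta'(i\lambda)}\;e^{-\tau(\varepsilon)/2}\sqrt{\Omega_\beta(i\lambda)\Omega_\beta(-i\lambda)}.$$

Both $\zeta/M_\beta'(\zeta)$ and $\sqrt{\Omega_\beta(\zeta)\Omega_\beta(-\zeta)}$ are holomorphic near $(\beta_c,0)$ and even in $\zeta$. By (3), $\widetilde H$ extends to a real-analytic function near $0$. Finally, by (23),
$$\widetilde H(0)=\frac2{\sigma^2}\cdot\frac{\sqrt2\,B}a\cdot\frac{\pi a\sigma^2}{4\sqrt2}=\frac{\pi B}2.$$
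This proves (ii) and completes the proof of the theorem. ∎
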